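# Stable fragmented and strained flocks under navigational feedback: a resolution of Olfati-Saber's self-assembly conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work asks whether Olfati-Saber's flocking protocol with navigational feedback assembles $n$ agents in $\mathbb R^m$ into a single regular flock. The claim that it does rests on two conjectures from 2006: every local minimum of the structural potential is connected, and, for weak feedback, every local minimum is close to a lattice. We settle both. Connectivity holds on the line and fails in every dimension $m\ge2$, where the largest possible number of components has exact order $n^{1-1/m}$. The lattice conjecture fails in the plane for every fixed ratio $r/d\in(1,\sqrt2)$ of sensing range to desired spacing. It becomes true if this ratio may depend on $n$ and on the tolerance. All counterexamples are reached from open sets of initial states. A case study shows that the originally published parameters admit stable collisions and, for every feedback gain, stable disconnected flocks.

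## I. Introduction

A central goal of distributed motion control is to make many agents with a limited sensing range travel as one group. Reynolds' rules of cohesion, separation and alignment [1] describe the desired behavior. Their standard implementation combines a pair potential with velocity consensus [2], [3].

Flocking protocols fall into two classes: (i) those that use only relative measurements, and (ii) those that add navigational feedback toward a common reference. Guarantees for the first class typically assume that the network stays connected [3], preserve an initially connected network [4], or use interactions of unbounded range [5]. The second class is meant to need none of this.

Its prototype is Algorithm 2 of Olfati-Saber [2], for which cohesion and velocity matching are established without any connectivity assumption. The limiting shape of the group is described in [2] only through the local minima of a structural potential. To conclude that a flock forms, [2] conjectures that these minima are connected and nearly regular.

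Later work has extended the protocol to partially informed groups [6], nonlinear feedback [7] and heterogeneous spacings [8]. A second line of work proves local stability of rigid formations and lattices [9], [10], and crystallization theory describes global minimizers of certain pair energies [11]. None of these results constrains all local minima. We know of no earlier proof or refutation of either conjecture.

We obtain three results. First, we determine how badly connectivity can fail, up to a constant factor and in every dimension. Second, we show that the validity of the lattice conjecture depends on whether the sensing range is fixed in advance. Third, we give a condition on the pair potential under which collisions are stable. The constructions for the first two results are geometric and work for every admissible potential.

Sec. II introduces the model and Sec. III states the conjectures. Sec. IV reduces closed-loop stability to a rigidity property, and Sec. V contains the main results. Sec. VI applies them to the parameters of [2], and Sec. VII lists what remains open.

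### Notation

The Euclidean norm is $|\cdot|$, and $e_1,\dots,e_m$ are the coordinate vectors. A configuration is a vector $x=(x_1,\dots,x_n)\in\mathbb R^{mn}$. Its *infinitesimal rigid motions* are the vectors $\xi$ with $\xi_i=t+\Omega x_i$, where $t\in\mathbb R^m$ and $\Omega$ is skew-symmetric. A point set with a set of edges is *infinitesimally rigid* if these are the only solutions of $(\xi_i-\xi_j)\cdot(x_i-x_j)=0$ on all edges $ij$.

## II. Flocking model

### A. Proximity nets and lattices

Fix a desired spacing $d>0$ and a sensing range $r>d$. The *proximity net* of $x$ joins $i\ne j$ whenever $|x_i-x_j|<r$. The *components* of $x$ are the connected components of this graph. Following [2], $x$ is a *quasi $\alpha$-lattice with uncertainty $\delta$* if every edge has length in $[d-\delta,d+\delta]$.

### B. Pair potential

The collective potential is
$$V(x)=\sum_{i<j}w(x_i-x_j),\qquad w(z)=W(|z|).$$

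**Assumption 1 (Admissible potential).** We have $w\in C^2(\mathbb R^m)$, $W'(d)=0$ and $W''(d)>0$. Moreover, $W$ is constant on $[r,\infty)$, and $d<r<\sqrt2\,d$.

The potentials of [2] are defined by
$$W'(s)=\rho_h\!\Big(\frac{\sigma(s)}{\sigma(r)}\Big)\,\phi\big(\sigma(s)-\sigma(d)\big)\,\sigma'(s),\qquad \sigma(s)=\frac{\sqrt{1+\epsilon s^2}-1}{\epsilon}.\tag{1}$$
Here $\epsilon>0$ and $h\in(0,1)$. The $C^1$ function $\rho_h$ equals $1$ on $[0,h]$, equals $\frac12\big(1+\cos\frac{\pi(z-h)}{1-h}\big)$ on $[h,1]$, and vanishes beyond $1$. For $0<a\le b$,
$$\phi(z)=\frac{a+b}{2}\,\frac{z+z_0}{\sqrt{1+(z+z_0)^2}}+\frac{a-b}{2},\qquad z_0=\frac{b-a}{\sqrt{4ab}}.$$
Since $\phi(0)=0$ and $\phi'>0$, every potential (1) with $d<r<\sqrt2\,d$ satisfies Assumption 1.

### C. Closed-loop dynamics

Algorithm 2 of [2] is
$$\dot q_i=p_i,\qquad \dot p_i=-\nabla_{q_i}V(q)+\sum_{j\neq i}a_{ij}(q)(p_j-p_i)-\lambda(q_i-q_r)-c\,(p_i-p_r).\tag{2}$$
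Here $(q_r,p_r)$ is the reference and $\lambda,c>0$ are the navigational gains. The weights $a_{ij}\ge0$ are given by a $C^1$ function of $q_i-q_j$ and satisfy $a_{ij}=a_{ji}$.

Subtracting the mean position and mean velocity from $(q,p)$ gives
$$\dot x=v,\qquad \dot v=-\nabla U_\lambda(x)-D(x)v,\qquad U_\lambda(x)=V(x)+\frac\lambda2\sum_i|x_i|^2 .\tag{3}$$
The matrix $D(x)$ is $cI$ plus a weighted Laplacian, so it is symmetric and positive definite. We consider (3) on all of $\mathbb R^{2mn}$, where the states with zero mean form an invariant subspace. Local minima of $U_\lambda$ on $\mathbb R^{mn}$ coincide with those on the configurations of zero mean.

## III. The self-assembly conjectures

In our notation, the conjectures of [2] read as follows.

**Conjecture 1 (Connectivity).** For $\lambda>0$, every local minimum of $U_\lambda$ has a connected proximity net.

**Conjecture 2 (Quasi $\alpha$-lattice).** Fix $n$, $d$ and $r$ with $r/d$ close to one, and a small $\delta>0$. Then, for a sufficiently small $\lambda>0$, every local minimum of $U_\lambda$ is a quasi $\alpha$-lattice with uncertainty $\delta$.

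Conjecture 1 is plausible for the following reason. Sum the equations $\nabla_{x_i}U_\lambda=0$ over a component $\mathcal C$. The pair forces cancel, and we obtain
$$\sum_{i\in\mathcal C}x_i=0.\tag{4}$$
Thus all components of a critical point have the same centroid. However, a rigid body can stay far away from its own centroid.

**Example 1 (An agent inside a ring).** In the triangular lattice of spacing $d$, take the 30 sites at graph distance two or three from the origin. Add one agent at the origin. The ring is a chain of triangles joined along edges, so it is infinitesimally rigid. Its sites are at distance at least $\sqrt3\,d>r$ from the origin. Hence there are two components, and both satisfy (4).

The next section shows that such configurations survive weak feedback. Except in Theorem 3 and Sec. VI, we rescale lengths so that $d=1$.

## IV. Stable formations

Rotating one component about the origin does not change $U_\lambda$ until it meets another component. Stability must therefore be understood modulo these rotations. Let $\mathcal M(x)$ be the manifold obtained by rotating the components of $x$ independently about the origin.

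**Definition 1 (Stable formation).** A critical point $x^\star$ of $U_\lambda$ is a *stable formation* if no two agents are at distance exactly $r$, and $\nabla^2U_\lambda(x^\star)$ is positive semidefinite with kernel $T_{x^\star}\mathcal M(x^\star)$.

**Proposition 1 (Open region of attraction).** *A stable formation $x^\star$ is a local minimum of $U_\lambda$. For every neighborhood $\mathcal O$ of $x^\star$, there is a nonempty open set of initial states of (2) from which $x(t)\in\mathcal O$ for all $t\ge0$, and $(x(t),v(t))$ converges to a point of $\mathcal M(x^\star)\times\{0\}$.*

In particular, for small $\mathcal O$ these solutions have the proximity net of $x^\star$ at all times. The next statement adapts the familiar link between rigidity and stability [9], [10], [12] to several components.

**Proposition 2 (Persistence under weak feedback).** *Let $y$ be a configuration with no pair at distance $r$. Suppose each component of $y$ is either a single agent at the origin, or has the following properties:*

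1. *it has centroid zero and affinely spans $\mathbb R^m$;*
2. *it is a critical point of its own collective potential $V$;*
3. *the Hessian of that potential is positive semidefinite, and its kernel consists of the infinitesimal rigid motions.*

*Then, for all sufficiently small $\lambda>0$, there is a stable formation $x^\lambda$ with the same proximity net as $y$, and $x^\lambda\to y$ as $\lambda\to0$.*

Both propositions are proved in the Appendix. Suppose that all distances in a component equal $1$ or exceed $r$. Then $\nabla V=0$, and
$$\xi^{\mathsf T}\nabla^2V(y)\,\xi=W''(1)\sum_{\text{edges }ij}\big((\xi_i-\xi_j)\cdot(y_i-y_j)\big)^2.\tag{5}$$
In this case properties 2 and 3 follow from infinitesimal rigidity alone. Example 1 therefore already refutes Conjecture 1 for every admissible potential.

## V. Analysis of the conjectures

### A. Maximal fragmentation

We begin with an upper bound that uses only (4).

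**Proposition 3 (Number of components).** *Let $\lambda>0$ and let $x$ be a critical point of $U_\lambda$. If $m=1$, then $x$ is connected. If $m\ge2$, then $x$ has at most $(4\cdot5^m+2)\,n^{1-1/m}$ components.*

To match this bound we need many thin rigid bodies with a common centroid. Let $b_1,\dots,b_m$ be unit vectors with $b_i\cdot b_j=\frac12$ for $i\neq j$, and put $\Lambda(z)=\sum_iz_ib_i$. Then
$$|\Lambda(z)|^2=\tfrac12\Big(\sum_iz_i^2+\big(\sum_iz_i\big)^2\Big).\tag{6}$$
For nonzero $z\in\mathbb Z^m$, this is a positive integer. It equals $1$ exactly when $z=\pm e_i$ or $z=e_i-e_j$. All other lattice distances are at least $\sqrt2>r$.

**Definition 2 (Lattice body).** For a finite set $Z\subset\mathbb Z^m$ that is connected under steps $\pm e_i$, let
$$B(Z)=\Lambda\big(Z+\{-\tfrac12,\tfrac12\}^m\big).$$
Its edges are the pairs at distance one.

**Proposition 4 (Rigidity of lattice bodies).** *For $m\ge2$, every lattice body is infinitesimally rigid.*

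**Proposition 5 (Disjoint symmetric loops).** *For $m\ge2$ and every integer $R\ge1$, the grid graph $\mathbb Z^m\setminus\{0\}$ contains $R^{m-1}$ pairwise vertex-disjoint closed walks. Each has at most $20mR$ steps and is invariant under $z\mapsto-z$.*

Proofs of Propositions 3–5 can be found in the Appendix. They lead to the first main result.

**Theorem 1 (Fragmentation).** *Under Assumption 1, Conjecture 1 holds if and only if $m=1$. Let $m\ge2$, $A=60m2^m$ and $n\ge A$. For all sufficiently small $\lambda>0$, there is a stable formation of $n$ agents with at least*
$$2^{1-m}(n/A)^{1-1/m}$$
*components. For every $\lambda>0$, each local minimum has at most $(4\cdot5^m+2)\,n^{1-1/m}$ components.*

*Proof.* The case $m=1$ and the upper bound are Proposition 3.

For the lower bound, let $R=\lfloor(n/A)^{1/m}\rfloor\ge\frac12(n/A)^{1/m}$. Dilate the walks of Proposition 5 by the factor three and subdivide them into unit steps. This gives $R^{m-1}$ connected symmetric sets $Z_l\subset\mathbb Z^m$, each with at most $60mR$ points. Their $\ell^\infty$-distances from each other and from the origin are at least three.

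By (6), the bodies $B(Z_l)$ are at distance at least $\sqrt2$ from each other and from the origin. They are symmetric, so each has centroid zero and an even number of points. Together they contain at most $AR^m\le n$ points.

We now raise the number of points to $n$. Choose $z\in\bigcup_lZ_l$ with maximal first coordinate. Extend the body containing its cube by the cubes centered at $z+e_1,z+2e_1,\dots$, one point at a time, as follows.

Write the current outer facet as $\{p+b_S:S\subseteq\{2,\dots,m\}\}$, where $b_S=\sum_{j\in S}b_j$. Add the points $p+b_1+b_S$ in order of increasing $|S|$. Each new point has earlier neighbors along $m$ independent directions: $b_1$, the $b_j$ with $j\in S$, and the $b_1-b_j$ with $j\notin S$, $j\ge2$. Its velocity in an infinitesimal flex is therefore determined by the earlier points, and rigidity is preserved. With each point we also add its negative.

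By the choice of $z$, the new cube centers are no closer in $\ell^\infty$ than $\pm z$ to the other sets or to the origin. The separation is therefore preserved. Stop at $2\lfloor n/2\rfloor$ points, and place one more agent at the origin if $n$ is odd.

By Proposition 4 and (5), the resulting configuration satisfies the hypotheses of Proposition 2. It has at least $R^{m-1}$ components. ∎

The limiting configuration does not depend on $W$. In particular, taking $r/d$ close to one does not restore connectivity.

### B. Residual strain

Formations built from lattice bodies become unstrained as $\lambda\to0$. To refute Conjecture 2, we need strain that remains when the feedback vanishes. Bending a strip of triangles into a circle produces such strain.

**Proposition 6 (Prestressed ring).** *Let $m=2$ and let Assumption 1 hold. For every sufficiently large $N$, there is a connected configuration of $2N$ agents that satisfies the hypotheses of Proposition 2 and has edges of length*
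$$1+\frac{\sqrt3\,\pi}{2N}\,(1+o(1)).$$

The proof is deferred to the Appendix.

**Theorem 2 (Failure of the lattice conjecture).** *Let $m=2$ and let Assumption 1 hold. There are $n$ and $\delta_0,\lambda_0>0$ such that, for every $\lambda\in(0,\lambda_0)$, some connected stable formation of $n$ agents has an edge longer than $d+\delta_0$. Hence Conjecture 2 fails for every fixed $r/d\in(1,\sqrt2)$ and every $\delta\le\delta_0$.*

*Proof.* Since $\sqrt3\,\pi/2>2$, we can fix $N$ so that the ring of Proposition 6 has an edge longer than $1+2/N$. Put $n=2N$ and $\delta_0=2/N$, and apply Proposition 2. ∎

The number of agents in Theorem 2 depends on $r/d$. If the order of the choices is reversed, the conjectured conclusion holds.

**Theorem 3 (Vanishing sensing margin).** *Consider the potentials (1), and fix $m,n,d,\epsilon,a,b,h$ and $\delta>0$. There are $\kappa_0>1$ and $\lambda_0>0$ such that, whenever $1<r/d<\kappa_0$ and $0<\lambda<\lambda_0$, every local minimum of $U_\lambda$ is a quasi $\alpha$-lattice with uncertainty $\delta$.*

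*Proof.* Otherwise there are $r_k\downarrow d$, $\lambda_k\downarrow0$ and local minima $x^k$ that violate the conclusion. By (4), we have $|x_i^k|\le nr_k$, so we may assume $x^k\to x$.

Let $W_0$, $w_0$ and $V_0$ be given by (1) with $r=d$. The gradients and Hessians of the pair potentials converge locally uniformly to those of $w_0$. Thus $\nabla V_0(x)=0$, and $\nabla^2V_0(x)$ is positive semidefinite.

We have $W_0'<0$ on $(0,d)$ and $W_0'=W_0''=0$ on $[d,\infty)$. The identity
$$0=x\cdot\nabla V_0(x)=\sum_{i<j}|x_i-x_j|\,W_0'(|x_i-x_j|)$$
therefore shows that every distance in $x$ is zero or at least $d$. Consequently,
$$\xi^{\mathsf T}\nabla^2V_0(x)\,\xi=W_0''(0)\sum_{i<j:\;x_i=x_j}|\xi_i-\xi_j|^2 .$$
Since $W_0''(0)=\phi(-\sigma(d))<0$, no two points of $x$ coincide. For large $k$, all distances in $x^k$ thus exceed $d-\delta$, and all edges are shorter than $r_k<d+\delta$. This is a contradiction. ∎

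### C. Collisions and arbitrary feedback gains

Two nearby agents repel each other, but the curvature supplied by their neighbors can outweigh this repulsion. The same mechanism produces cluster crystals in soft matter [13].

**Condition 1 (Confinement by neighbors).** It holds that $(m+1)W''(d)+2W''(0)>0$.

Suppose that site $y_i$ carries $N_i$ agents. Write their displacements as $\xi_{i\nu}=\eta_i+\zeta_{i\nu}$ with $\sum_\nu\zeta_{i\nu}=0$, and put $H_{ij}=\nabla^2w(y_i-y_j)$. The mixed terms in $\eta$ and $\zeta$ cancel, which gives
$$\begin{aligned}\xi^{\mathsf T}\nabla^2U_\lambda\,\xi={}&\sum_{i<j}N_iN_j(\eta_i-\eta_j)^{\mathsf T}H_{ij}(\eta_i-\eta_j)+\lambda\sum_iN_i|\eta_i|^2\\&+\sum_{i,\nu}\zeta_{i\nu}^{\mathsf T}\Big(\lambda I+N_iW''(0)I+\sum_{j\ne i}N_jH_{ij}\Big)\zeta_{i\nu}.\end{aligned}\tag{7}$$

**Theorem 4 (Stable collisions).** *Let $m\ge2$, and let Assumption 1 and Condition 1 hold.*

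1. *For all sufficiently small $\lambda>0$, there is a stable formation of $3^m+1$ agents in which two agents coincide. Hence Conjecture 2 fails for every $\delta<d$.*
2. *If $m=2$, then for every $\lambda>0$ and all sufficiently large $N$, there is a disconnected stable formation of $30N+1$ agents.*

*Proof.* 1) Take the sites $\Lambda(\{-1,0,1\}^m)$, which form a translate of a lattice body. Place two agents at the origin and one at every other site. This is a critical point of $V$, because $W'(1)=0$ and $\nabla w(0)=0$.

The neighbors of the origin are the vectors $s_i-s_j$, $i\ne j$, where $s_0,\dots,s_m$ are the vertices of a regular unit simplex. Taking the simplex centered, we have $\sum_is_is_i^{\mathsf T}=\frac12I$. Hence
$$\sum_{i\ne j}(s_i-s_j)(s_i-s_j)^{\mathsf T}=(m+1)I.$$
For $\lambda=0$, the matrix in the last sum of (7) at the origin is therefore $\big(2W''(0)+(m+1)W''(1)\big)I$. It is positive definite by Condition 1. By Proposition 4, the first sum is nonnegative and vanishes only for rigid motions.

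Proposition 2 now yields $x^\lambda$. In its proof, $x^\lambda$ is the unique nearby critical point on an affine slice. Exchanging the two central agents preserves this slice and $U_\lambda$, so they still coincide in $x^\lambda$.

2) For small $\mu>0$, let $y^\mu$ be the stable formation of $U_\mu$ obtained from the 30 ring sites of Example 1. Every site of the undeformed ring has neighbors along all three lattice directions. At $\mu=0$, this gives
$$W''(0)I+\sum_{j\ne i}H_{ij}\succeq\big(W''(0)+\tfrac32W''(1)\big)I\succ0 .$$
By continuity, there is $\mu_0>0$ such that the left side remains positive definite at $y^\mu$ for all $\mu<\mu_0$.

Given $\lambda$, take $N>\lambda/\mu_0$ and $\mu=\lambda/N$. Place $N$ agents at each site of $y^\mu$ and one agent at the origin. The gradient of $U_\lambda$ at a ring agent is $N$ times the corresponding gradient of $U_\mu$, so it vanishes.

On the ring, the first line of (7) equals $N^2\eta^{\mathsf T}\nabla^2U_\mu(y^\mu)\eta$, and the second line is positive definite in $\zeta$. The central agent contributes the block $\lambda I$. Thus Definition 1 is satisfied. ∎

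Combining these theorems with Proposition 1 gives their dynamical meaning.

**Corollary 1 (No almost global self-assembly).** *In the setting of Theorem 1, there is an open set of initial states from which (2) has order $n^{1-1/m}$ components at all times. In the settings of Theorems 2 and 4, there are open sets of initial states from which (2) converges, in the moving frame, to the stated formations up to rotations of their components.*

## VI. Case study

### A. Parameters

The simulations in [2] use
$$d=7,\quad r=1.2\,d,\quad \epsilon=0.1,\quad a=b=5,\quad h=0.2.$$
Then $\sigma(d)\approx14.29$ and $\sigma(r)\approx18.38$. Their ratio is below $0.78$, so $\rho_h(\sigma(d)/\sigma(r))>0.175$. From (1),
$$W''(d)=5\,\rho_h\!\Big(\frac{\sigma(d)}{\sigma(r)}\Big)\frac{49}{5.9}>7,\qquad W''(0)=\phi(-\sigma(d))>-5 .$$
Assumption 1 and Condition 1 therefore hold in every dimension.

### B. Resulting stable formations

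| $m$ | Agents | Gain $\lambda$ | Stable formation | Refutes |
|---|---|---|---|---|
| 2 | 31 | all small | ring around an isolated agent | Conjecture 1 |
| 2 | 8 | all small | hexagon with two agents at its center | Conjecture 2, all $\delta<d$ |
| 3 | 28 | all small | lattice block with two agents at its center | Conjecture 2, all $\delta<d$ |
| 2 | $30N+1$, $N$ large | any | ring of clusters around an isolated agent | Conjecture 1 |

The second row follows from the proof of Theorem 4.1. That proof uses only that the sites are infinitesimally rigid, have centroid zero, and include all lattice neighbors of the origin. A hexagon with its center has these properties.

These formations do not contradict the cohesion and velocity matching results of [2]. The agents stay bounded and move with a common velocity, but they do not form the conjectured flock.

## VII. Conclusion and outlook

Linear navigational feedback forces all components of a flock to share a centroid. On the line this implies connectivity. In higher dimensions it leaves room for order $n^{1-1/m}$ stable components, and no more. For a fixed sensing range, weakening the feedback does not remove strain, and it does not prevent collisions at the published parameters. Near-lattice structure is recovered when the sensing margin shrinks depending on both the group size and the tolerance.

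Several questions remain. Theorem 2 treats arbitrary admissible potentials only in the plane, and its tolerance $\delta_0$ may be small. In higher dimensions we use Condition 1. We have also not decided the intermediate variant of Conjecture 2 in which $r/d$ may depend on $n$ but not on $\delta$. Finally, the smallest group that admits a disconnected local minimum is unknown.

## Appendix

*Proof of Proposition 1.* Let $H=\nabla^2U_\lambda(x^\star)$ and $T=T_{x^\star}\mathcal M(x^\star)$. Every configuration near $x^\star$ is obtained from a nearby point of $x^\star+T^\perp$ by small rotations of the components. These rotations preserve $U_\lambda$, since distinct components remain farther apart than $r$.

The Hessian is positive definite on $T^\perp$. Hence $x^\star$ is a local minimum, and the critical points near $x^\star$ are exactly the nearby points of $\mathcal M(x^\star)$.

We use the finite-dimensional case of [14, Theorem 2.1]. Let $f$ be a $C^1$ vector field whose equilibria near $z^\star$ form a $C^1$ manifold with tangent space $\ker f'(z^\star)$. Suppose zero is a semisimple eigenvalue of $f'(z^\star)$ and all other eigenvalues have negative real part. Then $z^\star$ is Lyapunov stable, and every solution starting sufficiently close converges to a nearby equilibrium.

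The linearization of (3) at $(x^\star,0)$ is
$$\mathcal A(\xi,\eta)=(\eta,\,-H\xi-D\eta),\qquad D=D(x^\star)\succ0.$$
Its kernel is $T\times\{0\}$. Each eigenvalue $s$ satisfies $s^2|\xi|^2+s\,\xi^*D\xi+\xi^*H\xi=0$ for some $\xi\ne0$. Thus $s=0$ or $\operatorname{Re}s<0$.

Suppose $\mathcal A(\xi,\eta)=(\xi_0,0)$ with $\xi_0\in T$. Then $H\xi+D\xi_0=0$. Multiplying by $\xi_0$ gives $\xi_0^{\mathsf T}D\xi_0=0$, so $\xi_0=0$. Hence zero is semisimple, and the quoted theorem applies.

Finally, $x^\star$ has zero mean by (4). The initial states $(q,p)$ whose centered versions lie near $(x^\star,0)$ therefore form a nonempty open set. ∎

*Proof of Proposition 2.* Near $y$ the components do not interact, so we treat each separately. A single agent at the origin is a critical point with Hessian $\lambda I$.

For any other component, let $S$ be the orthogonal complement of its infinitesimal rigid motions. The restriction of $V$ to $y+S$ has a nondegenerate minimum at $y$. By the implicit function theorem, the restriction of $U_\lambda$ has a locally unique critical point $x^\lambda\in y+S$. It converges to $y$ as $\lambda\to0$, and the Hessian there is positive definite on $S$.

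Since $S$ is orthogonal to translations, $x^\lambda$ has centroid zero. Thus $\nabla U_\lambda(x^\lambda)$ is orthogonal to translations. By rotational invariance, it is also orthogonal to the space $T_\lambda$ of infinitesimal rotations of $x^\lambda$ about the origin. For small $\lambda$, the translations, $T_\lambda$ and $S$ form a direct sum equal to the whole space. Hence $\nabla U_\lambda(x^\lambda)=0$.

All rotations of $x^\lambda$ are critical points, so the Hessian annihilates $T_\lambda$. It acts as $\lambda I$ on translations and preserves their orthogonal complement $S\oplus T_\lambda$. It is therefore positive semidefinite with kernel $T_\lambda$. ∎

*Proof of Proposition 3.* Let $m=1$. By (4), each component contains the endpoints of an interval of length less than $r$ that contains zero, where the interval may be a single point. Two such intervals overlap, so an endpoint of one lies in the other. The corresponding components are then adjacent and hence equal.

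Let $m\ge2$. For a component $\mathcal C_l$, put
$$\varrho_l=\max_{i\in\mathcal C_l}|x_i|,\qquad N_l=\lfloor\varrho_l/(2r)\rfloor+1.$$
Choose a unit vector $e$ and an agent of $\mathcal C_l$ with $x_i\cdot e=\varrho_l$. By (4), some agent of $\mathcal C_l$ has $x_j\cdot e\le0$.

Along a path from $j$ to $i$, the projection on $e$ changes by less than $r$ at each step. It therefore visits each interval $[2rs,2rs+r)$ with $0\le s<N_l$. Select one agent for each interval. All selected agents, from all components, are at mutual distance at least $r$.

The selected agents of components with $N_l\le N$ lie in the ball of radius $2rN$. Comparing volumes of balls of radius $r/2$ gives
$$\sum_{l:\,N_l\le N}N_l\le(4N+1)^m\le(5N)^m\qquad(N\ge1).$$
So at most $2\cdot5^mN^{m-1}$ components have $N/2<N_l\le N$.

Now let $N$ be the power of two with $N\le n^{1/m}<2N$. Summing over powers of two shows that at most $4\cdot5^mN^{m-1}$ components have $N_l\le N$. Since $|\mathcal C_l|\ge N_l$, at most $n/N\le2n^{1-1/m}$ components have $N_l>N$. ∎

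*Proof of Proposition 4.* We use a discrete form of the classical argument that vanishing strain implies rigid motion. Let $u$ be an infinitesimal flex, and consider one cube with vertices indexed by $\{0,1\}^m$. Put $u_j=u\cdot b_j$, and let $\Delta_i$ be the forward difference in the $i$th index.

Edges in direction $b_j$ give $\Delta_ju_j=0$. Using this, edges in direction $b_i-b_j$ give
$$\Delta_iu_j+\Delta_ju_i=0.$$
For $i\ne k$, the difference $\Delta_k\Delta_iu_j$ vanishes if $j\in\{i,k\}$. For distinct $i,j,k$, it is symmetric in $(k,i)$ and antisymmetric in $(i,j)$, so it vanishes as well. This covers all positions in the cube, because $u_j$ does not depend on the $j$th index.

All mixed second differences are thus zero, and $u$ is affine on the cube. The two relations above show that its linear part is skew-symmetric.

Adjacent cubes share points that span a hyperplane. Two infinitesimal rigid motions that agree on a hyperplane are equal, since a skew-symmetric matrix of rank at most one is zero. The claim follows from the connectedness of $Z$. ∎

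*Proof of Proposition 5.* Call the last coordinate the height. For $y\in\{2,4,\dots,2R\}^{m-1}$, let $y^{(j)}$ be obtained by negating coordinates $2,\dots,j$, so that $y^{(1)}=y$. Define the heights
$$t_j=2R(j-2)+y_j\quad(2\le j\le m-1),\qquad t_m=2R(m-2)+y_1.$$

The path $P_y$ starts at $(y,0)$. For $j=2,\dots,m-1$ in turn, it rises to $(y^{(j-1)},t_j)$, steps by $e_1$, moves parallel to $e_j$ to $(y^{(j)}+e_1,t_j)$, and steps back by $e_1$. It then rises to $(y^{(m-1)},t_m)$, moves parallel to $e_1$ to $(-y,t_m)$, and descends to $(-y,0)$. Its length is at most $8R(m-1)+2(m-2)\le10mR$.

Every vertex $z$ of $P_y$ has one of three types.

1. On a vertical segment, $|z_i|=y_i$ for all $i<m$, and $z_m\le t_m$.
2. On a detour, $z_1=y_1+1$ is odd and $z_m=t_j\le2R(m-2)$. The height determines $j$ and $y_j$, and the other coordinates determine the rest of $y$.
3. On the top segment, $z_m=t_m>2R(m-2)$, $|z_1|\le y_1$, and $|z_i|=y_i$ for $1<i<m$.

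Within each type, $z$ determines $y$. Type 2 differs from type 1 by parity and from type 3 by height. If a vertex has type 3 for $y$ and type 1 for $y'$, then its first coordinate gives $y_1'\le y_1$ and its height gives $y_1\le y_1'$. Hence $y=y'$.

The paths are therefore disjoint. Only their endpoints $\pm(y,0)$ have height zero. The closed walks $P_y\cup(-P_y)$ have the required properties. ∎

*Proof of Proposition 6.* Consider a cyclic strip with outer vertices $o_i$ and inner vertices $u_i$, where $i\in\mathbb Z/N\mathbb Z$. Its triangles are $A_i=o_io_{i+1}u_i$, with base $o_io_{i+1}$, and $B_i=u_{i-1}u_io_i$, with base $u_{i-1}u_i$.

Let $\theta(s_1,s_2,s_3)$ be the angle opposite the base $s_1$ in a triangle with these side lengths. Write $\theta_1$ and $\theta_2$ for its first two partial derivatives. For a vector $\ell$ of edge lengths, define
$$\Gamma(\ell)=\sum_i\theta(A_i)-\sum_i\theta(B_i),\qquad \mathcal L(\ell)=\sum_eW(\ell_e)-\mu\,\Gamma(\ell).$$

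*Step 1: edge lengths.* Give the outer, inner and diagonal edges the lengths $\alpha$, $\beta$ and $\gamma$. Then $\nabla\mathcal L=0$ is equivalent to
$$\begin{aligned}W'(\alpha)&=\mu\,\theta_1(\alpha,\gamma,\gamma),\\ W'(\beta)&=-\mu\,\theta_1(\beta,\gamma,\gamma),\\ W'(\gamma)&=\mu\,\big(\theta_2(\alpha,\gamma,\gamma)-\theta_2(\beta,\gamma,\gamma)\big).\end{aligned}$$
These equations do not involve $N$. By the implicit function theorem, they have a $C^1$ solution for small $\mu$ that equals $(1,1,1)$ at $\mu=0$. Since $\theta_1(1,1,1)=2/\sqrt3$,
$$\alpha'(0)=-\beta'(0)=\frac{2}{\sqrt3\,W''(1)}.$$
The function $g(\mu)=\theta(\alpha,\gamma,\gamma)-\theta(\beta,\gamma,\gamma)$ satisfies $g(0)=0$ and $g'(0)=\frac4{\sqrt3}\alpha'(0)>0$. For large $N$, choose the small $\mu$ with $g(\mu)=2\pi/N$. Then $\alpha-1=\frac{\sqrt3\,\pi}{2N}(1+o(1))$.

*Step 2: realization.* Let the $o_i$ form a centered regular $N$-gon of side $\alpha$. Place $u_i$ inside it, at distance $\gamma$ from $o_i$ and $o_{i+1}$. The angle of $B_i$ at $o_i$ is
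$$\Big(\pi-\frac{2\pi}N\Big)-\big(\pi-\theta(\alpha,\gamma,\gamma)\big)=\theta(\beta,\gamma,\gamma).$$
Hence the base of $B_i$ has length $\beta$. Call this configuration $y$. It has centroid zero.

The vertices lie on two concentric circles, and distances between two given circles increase with angular separation. The shortest distances that are not edges of the strip are thus among $|o_i-o_{i+2}|$, $|u_i-u_{i+2}|$ and $|o_i-u_{i+1}|$. As $N\to\infty$, they tend to $2$, $2$ and $\sqrt3$. For large $N$, the proximity net is therefore exactly the strip, and no distance equals $r$.

*Step 3: stability.* For every configuration $x$ near $y$, the interior angles of the outer polygon sum to $(N-2)\pi$. They consist of the base angles of the $A_i$ and the apex angles of the $B_i$. Thus $N\pi-\Gamma(\ell(x))=(N-2)\pi$, that is, $\Gamma(\ell(x))=2\pi$.

It follows that $V(x)=\mathcal L(\ell(x))+\text{const}$ near $y$. Since $\nabla\mathcal L(\ell(y))=0$, we obtain
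$$\nabla V(y)=0,\qquad \nabla^2V(y)=J^{\mathsf T}\,\nabla^2\mathcal L(\ell(y))\,J,$$
where $J$ is the Jacobian of $x\mapsto\ell(x)$ at $y$.

Each edge lies in at most two triangles, so the operator norm of $\nabla^2\Gamma$ is bounded independently of $N$. Moreover, $\mu\to0$ and $W''(\ell_e)\to W''(1)>0$ as $N\to\infty$. Hence $\nabla^2\mathcal L(\ell(y))$ is positive definite for large $N$.

Finally, the triangles are nondegenerate and joined along edges, so $\ker J$ consists of the infinitesimal rigid motions. ∎
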